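\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Isv}{I_{\rm sv}}

\title{A short proof of the large deviation principle\\
for the error of the Euler--Maruyama method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin recently proved a large deviation principle (LDP) at speed $n$ for the unscaled terminal error of the $n$-step Euler--Maruyama method, for scalar uniformly elliptic equations with $C_b^3$ coefficients. We give a short proof of the whole theorem, including the variational formula for the rate function, its goodness and its zero set. The original argument separates the Brownian increments by a cutoff, proves an infinite-dimensional LDP for each cutoff, and then removes the cutoff. Our argument needs no cutoff. The cost depends only on two measures, which record the time and the quadratic variation spent at each state. The part of the error that these measures miss is cubic in the increments, and it converges along subsequences once the increments are sorted by size. The upper bound then follows from a union bound. For the lower bound, a linear feedback steers the scheme itself, so that no auxiliary diffusion is needed.
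\end{abstract}

\medskip
\noindent\textbf{Keywords:} Euler--Maruyama scheme, discretization error, large deviations, relative entropy, compactness.

\section{Introduction}

\subsection{Setting and background}
Let $W$ be a standard Brownian motion, and let $X$ solve the scalar equation
\[
\mathrm dX_t=\sigma(X_t)\dd W_t+b(X_t)\dd t,\qquad 0\le t\le1,\qquad X_0=x_0 .
\]
With $t_k=k/n$ and $\Delta_k=W_{t_{k+1}}-W_{t_k}$, the Euler--Maruyama scheme \cite{Maruyama} is
\begin{equation}\label{eq:euler}
X^n_{k+1}=X^n_k+\sigma(X^n_k)\Delta_k+\tfrac1n b(X^n_k),\qquad X^n_0=x_0 ,
\end{equation}
and its error at time one is $U_1^n=X_1-X_n^n$. The following hypothesis is in force throughout.

\begin{assumption}\label{ass}
The functions $\sigma$ and $b$ belong to $C_b^3(\R)$, and $\inf_{\R}\sigma>0$.
\end{assumption}

The typical size of $U_1^n$ is at most of order $n^{-1/2}$. Its limit law on that scale was found by Kurtz and Protter \cite{KP} and, for more general drivers, by Jacod and Protter \cite{JP}. Cl\'ement \cite{Clement} obtained exponential estimates on somewhat larger scales that still tend to zero. Jin \cite{Jin} determined the exponential rate of errors of order one under Assumption~\ref{ass}; see \cite[Section~1.1]{Jin} for further history. We know of no other proof of Jin's theorem, and the purpose of this paper is to give a simpler one.

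\subsection{Main result and contributions}

\begin{theorem}[{\cite[Theorem~1.1]{Jin}}]\label{thm:main}
Let Assumption~\ref{ass} hold, and define $J$ by \eqref{eq:J} below. Then $J$ has compact sublevel sets, its zero set is $\{0\}$, and $(U_1^n)$ obeys the LDP at speed $n$ with rate function $J$. That is, for open $O\subset\R$ and closed $\Gamma\subset\R$,
\begin{equation}\label{eq:ldp}
\liminf_{n\to\infty}\frac1n\log\mathbb P\{U_1^n\in O\}\ge-\inf_OJ,\qquad
\limsup_{n\to\infty}\frac1n\log\mathbb P\{U_1^n\in\Gamma\}\le-\inf_\Gamma J .
\end{equation}
\end{theorem}

The proof below simplifies that of \cite{Jin} in three ways.
\begin{itemize}
\item Increments are never classified as small or large. One deterministic compactness statement, Proposition~\ref{prop:compact}, takes the place of the fixed-cutoff LDPs, the exponentially good approximation in the cutoff, and the identification of the limiting rate.
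\item The upper bound needs no separate estimate for large increments, no local bounds and no exponential tightness.
\item The lower bound uses one explicit approximation and one linear recursion for a second moment. These replace the regularization, the piecewise-constant approximation, the tracking diffusion and its coupling with the scheme in \cite[Lemmas~4.3--4.6 and Appendix~B]{Jin}.
\end{itemize}

The labels, the controlled equation and the formula for $J$ are due to Jin. We also take from \cite{Jin} the Gronwall comparisons in Lamperti coordinates, the use of a dual formula together with a Gaussian exponential martingale, the exchange of small marks for atoms, and the idea of a restoring drift. No result of \cite{Jin} is assumed. Sorting a square-summable sequence to gain compactness is a familiar device, used for large deviations in \cite{JKP}, for example. Reversed relative entropy is a known rate function for randomly weighted measures \cite{GR,BSZ}, and Lemma~\ref{lem:step} is a form of the chattering construction of control theory \cite{Warga}. Besides basic analysis and probability, we quote only the Donsker--Varadhan formula and the invariance of the LDP under exponential equivalence. Both are stated where they are used.

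\subsection{Proof strategy}

\noindent\textbf{Step 1. Labels, controls and the rate function.}
Put
\[
\Theta(x)=\int_0^x\frac{\mathrm du}{\sigma(u)},\qquad
\beta=\Bigl(\frac b\sigma-\frac{\sigma'}2\Bigr)\circ\Theta^{-1}.
\]
Then $\Theta$ is a bi-Lipschitz bijection of $\R$, and $\beta$ is bounded and Lipschitz. The \emph{label} of a state $x$ is, with $y=\Theta(x)$,
\[
\iota(x)=\Bigl(\sigma'(x),\ \frac{b(x)}{\sigma(x)},\ \beta(y+\cdot\,),\
\Theta^{-1}(y+\cdot\,)-x,\ \Theta(x+\sigma(x)\,\cdot\,)-y\Bigr)\in\R^2\times C(\R)^3,
\]
where $C(\R)$ carries the topology of locally uniform convergence. The last three entries are Lipschitz and bounded at zero, uniformly in $x$. Hence $\iota$ is continuous, and the closure $K$ of $\iota(\R)$ is a compact metric space by the Arzel\`a--Ascoli theorem. Denote the five entries of $\xi\in K$ by $\bar\alpha(\xi)$, $\bar\gamma(\xi)$, $\bar\beta(\xi,\cdot)$, $\bar{\mathfrak g}(\xi,\cdot)$ and $\bar{\mathfrak j}(\xi,\cdot)$, and set
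\[
F(\xi,q)=\bar\beta(\xi,q)-\bar\gamma(\xi),\qquad
h(\xi,q)=q-\bar{\mathfrak j}(\xi,q),\qquad E=[0,1]\times K .
\]
All these functions are jointly continuous. Moreover, $F$ is bounded, and $F$ and $\bar{\mathfrak g}$ are Lipschitz in $q$ uniformly in $\xi$.

A \emph{control} $\zeta=(A,B,\mathfrak m,\xi_f)$ consists of a probability measure $A$ on $E$ with Lebesgue time marginal, a finite nonnegative measure $B$ on $E$, a finite list $\mathfrak m$ of \emph{marks} $(s_j,\xi_j,q_j)\in E\times\R$, and a terminal label $\xi_f\in K$. We call $q_j$ the \emph{size} of the mark. The forcing term of $\zeta$ is
\begin{equation}\label{eq:forcing}
\Phi_\zeta(t)=\frac12\int_{[0,t]\times K}\bar\alpha\dd B+\sum_{j:\,s_j\le t}h(\xi_j,q_j).
\end{equation}
Its \emph{endpoint} is $G(\zeta)=\bar{\mathfrak g}(\xi_f,d(1))$, where $d$ solves
\begin{equation}\label{eq:ode}
d(t)=\Phi(t)+\int_{[0,t]\times K}F(\xi,d(s))\,A(\mathrm ds,\mathrm d\xi),\qquad 0\le t\le1,
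\end{equation}
with $\Phi=\Phi_\zeta$; see Lemma~\ref{lem:ode}. Let $B=vA+B^\perp$ be the Lebesgue decomposition, and let $\psi(v)=\frac12(v-1-\log v)$, with $\psi(0)=\infty$. The \emph{cost} of $\zeta$ is
\[
I(\zeta)=\Isv(A,B)+\frac12\sum_jq_j^2,\qquad
\Isv(A,B)=\int_E\psi(v)\dd A+\frac12B^\perp(E).
\]
The rate function is, with $\inf\varnothing=\infty$,
\begin{equation}\label{eq:J}
J(e)=\inf\{I(\zeta):\zeta\text{ is a control and }G(\zeta)=e\}.
\end{equation}

This is the function $J_{\rm un}$ of \cite{Jin}. There the last three entries of a label are recorded at rational arguments, with pointwise convergence. By the uniform Lipschitz bounds, this gives the same space $K$. The marks there are also nonzero and ordered in time, which makes no difference since $h(\xi,0)=0$.

\medskip\noindent\textbf{Step 2. Make every increment a mark.}
With $\xi^n_k=\iota(X^n_k)$, the \emph{empirical control} is
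\begin{equation}\label{eq:empirical}
\zeta_n=\bigl(A_n,\ 0,\ (t_{k+1},\xi^n_k,\Delta_k)_{0\le k<n},\ \xi^n_n\bigr),\qquad
A_n(\mathrm dt,\mathrm d\xi)=\mathrm dt\,\delta_{\xi^n_{\lfloor nt\rfloor}}(\mathrm d\xi).
\end{equation}
The difference $U_1^n-G(\zeta_n)$ is negligible at speed $n$. To any control we attach its \emph{variance measure}
\begin{equation}\label{eq:V}
V=B+\sum_jq_j^2\,\delta_{(s_j,\xi_j)} .
\end{equation}
The cost depends only on $(A,V)$. Apart from their contribution to $V$, the marks enter the endpoint through terms of order $|q_j|^3$. Since a bounded set of sorted sequences in $\ell^2$ is relatively compact in $\ell^3$, a bound on $V(E)$ is enough to pass to the limit in $G$.

\medskip\noindent\textbf{Step 3. The upper bound.}
The cost is the supremum of countably many continuous linear functionals of $(A,V)$, each associated with an exponential martingale. Outside an event of probability $ne^{-nc}$, discrete versions of the first $n$ functionals are at most $c$. Every limit of the corresponding empirical controls has cost at most $c$.

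\medskip\noindent\textbf{Step 4. The lower bound.}
It suffices to realize controls that visit finitely many states. We change the variances of the increments and add a drift that moves the scheme a fraction $n^{-1/2}$ of the way to its target at each step. This drift holds the scheme near the target and costs nothing at speed $n$.

\medskip
\emph{Organization.} Section~\ref{sec:controls} carries out Step~2. Section~\ref{sec:main} establishes the properties of $J$ and reduces Theorem~\ref{thm:main} to the bounds of Steps~3 and~4, which are proved in Section~\ref{sec:bounds}.

\section{Compactness of controls and the discrete error}\label{sec:controls}

Weak convergence of measures is denoted by $\Rightarrow$. Unless stated otherwise, $C$ is a constant that depends only on $\sigma$ and $b$ and may change between occurrences. We first compare the jump $h$ with its quadratic part. Set $r(\xi,q)=h(\xi,q)-\frac12\bar\alpha(\xi)q^2$.

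\begin{lemma}[The jump of one mark]\label{lem:taylor}
For all $\xi\in K$ and $q\in\R$ we have $|r(\xi,q)|\le C|q|^3$. Moreover, $h(\xi,q)=\frac12\bar\alpha(\xi')\mu$ for some $\xi'\in K$ and $\mu\in[0,Cq^2]$.
\end{lemma}

\begin{proof}
Let $\xi=\iota(x)$. Since $\Theta'=1/\sigma$ and $\Theta''=-\sigma'/\sigma^2$, Taylor's formula gives a point $x'$ with $|x'-x|\le C|q|$ and
\[
h(\xi,q)=\frac12\,\frac{\sigma'(x')}{\sigma(x')^2}\,\sigma(x)^2q^2 .
\]
The first claim follows because $\sigma'/\sigma^2$ is Lipschitz, and the second holds with $\xi'=\iota(x')$. Both extend to all $\xi\in K$ by density, the second by compactness of $K\times[0,Cq^2]$.
\end{proof}

For a c\`adl\`ag function $\Phi$ on $[0,1]$, put $\|\Phi\|=|\Phi(1)|+\int_0^1|\Phi(t)|\dd t$.

\begin{lemma}[The controlled equation]\label{lem:ode}
If $A$ has Lebesgue time marginal and $\Phi$ is c\`adl\`ag, then \eqref{eq:ode} has exactly one c\`adl\`ag solution $d_{A,\Phi}$, and
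\begin{equation}\label{eq:lip}
|d_{A,\Phi'}(1)-d_{A,\Phi}(1)|\le C\|\Phi'-\Phi\| .
\end{equation}
If such pairs satisfy $A^m\Rightarrow A$ and $\|\Phi^m-\Phi\|\to0$, then $d_{A^m,\Phi^m}(1)\to d_{A,\Phi}(1)$.
\end{lemma}

\begin{proof}
Picard iteration gives existence and uniqueness, because $F$ is bounded and uniformly Lipschitz in $q$ and the time marginal of $A$ is Lebesgue measure. Let $d=d_{A,\Phi}$, $d'=d_{A',\Phi'}$ and
\[
R(t)=\int_{[0,t]\times K}F(\xi,d(s))\,(A'-A)(\mathrm ds,\mathrm d\xi).
\]
Then $|d'-d|(t)\le|\Phi'-\Phi+R|(t)+C\int_0^t|d'-d|(s)\dd s$, and Gronwall's inequality yields
\[
|d'(1)-d(1)|\le C\bigl(\|\Phi'-\Phi\|+\|R\|\bigr).
\]
For $A'=A$ this is \eqref{eq:lip}. Now take $A'=A^m$. For fixed $t$, the bounded function $\one_{\{s\le t\}}F(\xi,d(s))$ is continuous except at countably many times $s$, hence $A$-almost everywhere. By the portmanteau theorem $R(t)\to0$ for every $t$, and so $\|R\|\to0$ by bounded convergence.
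\end{proof}

An \emph{extended control} is defined like a control, except that it may have countably many marks, subject to $\sum_jq_j^2<\infty$. Lemma~\ref{lem:taylor} gives $|h(\xi,q)|\le Cq^2$, so the series in \eqref{eq:forcing} converges uniformly and the definitions of $G$, $I$ and $V$ still apply. Since $A$ has no atoms, the sum in \eqref{eq:V} is singular to $A$. Therefore
\begin{equation}\label{eq:key}
I(\zeta)=\Isv(A,V),\qquad
\Phi_\zeta(t)=\frac12\int_{[0,t]\times K}\bar\alpha\dd V+\sum_jr(\xi_j,q_j)\one_{[s_j,1]}(t).
\end{equation}

We freely reorder marks and insert or delete marks of size zero. For extended controls, we write $\zeta^m\to\zeta$ if $A^m\Rightarrow A$, $V^m\Rightarrow V$, $\xi_f^m\to\xi_f$, and the marks can be enumerated by $j\ge1$ so that
\begin{equation}\label{eq:marks}
\sum_j|q_j^m-q_j|^3\to0,\qquad (s_j^m,\xi_j^m)\to(s_j,\xi_j)\quad\text{whenever }q_j\ne0 .
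\end{equation}
The measures $B^m$ need not converge to $B$, so many small marks can merge into $B$ in the limit.

\begin{proposition}[Continuity and compactness]\label{prop:compact}
Let $(\zeta^m)$ be a sequence of extended controls.
\begin{enumerate}
\item[\rm(a)] If $\zeta^m\to\zeta$, then $G(\zeta^m)\to G(\zeta)$.
\item[\rm(b)] If $M=\sup_mV^m(E)<\infty$, then a subsequence converges to an extended control.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:ode} and the continuity of $\bar{\mathfrak g}$, it suffices to show $\|\Phi_{\zeta^m}-\Phi_\zeta\|\to0$. The integrals in \eqref{eq:key} are uniformly bounded. They converge at $t=1$ and at every $t$ with $V(\{t\}\times K)=0$, hence in $\|\cdot\|$. Each term of the series converges in $\|\cdot\|$, by continuity of $r$ if $q_j\neq0$ and by the cubic bound of Lemma~\ref{lem:taylor} if $q_j=0$. The terms with $j>N$ contribute at most $C\sum_{j>N}(|q_j^m|^3+|q_j|^3)$ to the difference. By \eqref{eq:marks}, this tends to zero when $m\to\infty$ and then $N\to\infty$.

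(b) Sort the marks so that $|q^m_1|\ge|q^m_2|\ge\cdots$. Then $|q_j^m|\le(M/j)^{1/2}$. Since $E$ is compact, a diagonal argument gives a subsequence along which $A^m\Rightarrow A$, $V^m\Rightarrow V$, $\xi_f^m\to\xi_f$, and $(s_j^m,\xi_j^m,q_j^m)\to(s_j,\xi_j,q_j)$ for each $j$. The time marginal of $A$ is again Lebesgue measure. As $\sum_jj^{-3/2}<\infty$, dominated convergence gives \eqref{eq:marks}. For each $N$, the inequality of measures $\sum_{j\le N}(q^m_j)^2\delta_{(s^m_j,\xi^m_j)}\le V^m$ passes to the weak limit. Hence $B=V-\sum_jq_j^2\delta_{(s_j,\xi_j)}$ is a finite nonnegative measure, and it completes the limiting extended control.
\end{proof}

By part (a), $G(\zeta_n)$ is a continuous function of $(\Delta_0,\dots,\Delta_{n-1})$. We now compare it with the error.

\begin{lemma}[The discrete error]\label{lem:error}
For every $\eta>0$, we have $\frac1n\log\mathbb P\{|U_1^n-G(\zeta_n)|>\eta\}\to-\infty$.
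\end{lemma}

\begin{proof}
Let $Y_t=\Theta(X_t)$, $Z_k=\Theta(X_k^n)$ and $d_k=Y_{t_k}-Z_k$, so that $d_0=0$ and $U_1^n=\bar{\mathfrak g}(\xi_n^n,d_n)$. Put
\[
S_k=\sup_{t_k\le t\le t_{k+1}}|W_t-W_{t_k}|,\qquad \rho_k=\frac{S_k}n+\frac1{n^2}.
\]
It\^o's formula gives $\mathrm dY_t=\mathrm dW_t+\beta(Y_t)\dd t$. Since $\beta$ is bounded and Lipschitz,
\[
Y_{t_{k+1}}-Y_{t_k}=\Delta_k+\tfrac1n\bar\beta(\xi^n_k,d_k)+O(\rho_k).
\]
By the mean value theorem, the drift term in \eqref{eq:euler} changes $Z_{k+1}$ by $b(X^n_k)/(n\sigma(x'))$ for some $x'$ with $|x'-X_k^n|\le C(S_k+1/n)$. Thus
\[
Z_{k+1}-Z_k=\bar{\mathfrak j}(\xi_k^n,\Delta_k)+\tfrac1n\bar\gamma(\xi_k^n)+O(\rho_k).
\]
Both estimates hold with deterministic constants, whatever the size of $\Delta_k$. Subtracting them,
\[
d_{k+1}-d_k=\tfrac1nF(\xi^n_k,d_k)+h(\xi_k^n,\Delta_k)+O(\rho_k).
\]
After summation over $k$, this says that $t\mapsto d_{\lfloor nt\rfloor}$ solves \eqref{eq:ode} with $A=A_n$ and a forcing term that is uniformly within $C(1/n+\sum_k\rho_k)$ of $\Phi_{\zeta_n}$. By \eqref{eq:lip},
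\[
|U_1^n-G(\zeta_n)|\le\frac Cn\Bigl(1+\sum_{k<n}S_k\Bigr).
\]
The variables $\sqrt n\,S_k$ are independent copies of $\sup_{[0,1]}|W|$, so $\kappa=\mathbb Ee^{\sqrt nS_k}$ is finite and independent of $n$. For $n\ge2C/\eta$, Markov's inequality bounds the probability in the statement by $\kappa^n\exp(-\eta n^{3/2}/(2C))$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.1}}\label{sec:main}

For a probability measure $A$ and a finite nonnegative measure $B$ on $E$, let $H(A\mid B)=\int\log(\mathrm dA/\mathrm dB)\dd A$ if $A\ll B$, and $H(A\mid B)=\infty$ otherwise. When $B$ is also a probability measure, the Donsker--Varadhan formula \cite[Lemma~1.4.3(a)]{DE} states that
\begin{equation}\label{eq:DV}
H(A\mid B)=\sup_{\varphi\in C(E)}\Bigl\{\int\varphi\dd A-\log\int e^\varphi\dd B\Bigr\}.
\end{equation}
By scaling, it holds for every $B\neq0$. For $\varphi\in C(E)$, define the weakly continuous functional
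\[
L_\varphi(A,B)=\frac12\int(1-e^\varphi)\dd B+\frac12\int\varphi\dd A .
\]
The constant function $\varphi=-1$ controls the mass of $B$, since
\begin{equation}\label{eq:mass}
(1-e^{-1})B(E)=2L_{-1}(A,B)+1 .
\end{equation}

\begin{lemma}[The cost as an entropy]\label{lem:entropy}
For all such $A$ and $B$,
\[
\Isv(A,B)=\tfrac12\bigl(B(E)-1+H(A\mid B)\bigr)=\sup_{\varphi\in C(E)}L_\varphi(A,B).
\]
\end{lemma}

\begin{proof}
For $B=0$ all three expressions are infinite, so let $B=vA+B^\perp\ne0$. If $A\{v=0\}>0$, then $A\not\ll B$ and the first two expressions are infinite. Otherwise $A\ll B$ and $\mathrm dA/\mathrm dB=1/v$ holds $A$-almost everywhere. Then $H(A\mid B)=-\int\log v\dd A$, which gives the first equality. Maximizing over constants $c$ gives
\[
\max_{c\in\R}2L_{\varphi+c}(A,B)=B(E)-1+\int\varphi\dd A-\log\int e^\varphi\dd B,
\]
so the second equality follows from \eqref{eq:DV}.
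\end{proof}

\begin{proposition}[The rate function]\label{prop:rate}
Every extended control satisfies
\begin{equation}\label{eq:extended}
J(G(\zeta))\le I(\zeta).
\end{equation}
The sublevel sets of $J$ are compact, and its zero set is $\{0\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:taylor}, write $h(\xi_j,q_j)=\frac12\bar\alpha(\xi_j')\mu_j$ with $0\le\mu_j\le Cq_j^2$. Delete the marks with $j>N$, and add $\sum_{j>N}\mu_j\delta_{(s_j,\xi_j')}$ to $B$. The result is a control with the same forcing term, hence the same endpoint. Its cost is at most $I(\zeta)+C\sum_{j>N}q_j^2$. Letting $N\to\infty$ proves \eqref{eq:extended}.

Suppose that $J(e_m)\le c<\infty$ for all $m$. Choose controls with $G(\zeta^m)=e_m$ and $I(\zeta^m)\le c+1/m$. By \eqref{eq:key} and Lemma~\ref{lem:entropy}, $L_\varphi(A^m,V^m)\le c+1/m$ for every $\varphi$. In particular, $V^m(E)$ is bounded by \eqref{eq:mass}. Proposition~\ref{prop:compact} gives a subsequence with $\zeta^m\to\zeta$ and $e_m\to G(\zeta)$. In the limit $L_\varphi(A,V)\le c$ for every $\varphi$, so $J(G(\zeta))\le I(\zeta)\le c$. Thus $\{J\le c\}$ is compact.

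An extended control has cost zero exactly when $B=A$ and all its marks have size zero. Since $F(\xi,0)=-\frac12\bar\alpha(\xi)$, the solution of \eqref{eq:ode} is then $d\equiv0$, and the endpoint is $\bar{\mathfrak g}(\xi_f,0)=0$. Hence $J(0)=0$. Conversely, if $J(e)=0$, the preceding paragraph with $e_m=e$ and $c=0$ produces an extended control with cost zero and endpoint $e$. So $e=0$.
\end{proof}

The remaining ingredient is proved in Section~\ref{sec:bounds}.

\begin{theorem}[Bounds for the empirical endpoint]\label{thm:bounds}
Both inequalities in \eqref{eq:ldp} hold with $G(\zeta_n)$ in place of $U_1^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:rate} gives the stated properties of $J$. Together with Theorem~\ref{thm:bounds}, it shows that $G(\zeta_n)$ obeys the LDP with good rate function $J$. By \cite[Theorem~4.2.13]{DZ}, an LDP at speed $n$ with a good rate function passes from random variables $R_n$ to $R_n'$ if $\frac1n\log\mathbb P\{|R_n-R_n'|>\eta\}\to-\infty$ for every $\eta>0$. Lemma~\ref{lem:error} therefore gives \eqref{eq:ldp}.
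\end{proof}

\section{The large deviation bounds for the empirical endpoint}\label{sec:bounds}

\subsection{Recovery of controls of finite cost}

A \emph{step control} is given by times $0=\tau_0<\dots<\tau_p=1$ and, for $1\le i\le p$, by states $x_i\in\R$, variances $v_i>0$ and sizes $q_i\in\R$, where $q_p=0$. With $\lambda_i$ denoting Lebesgue measure on $(\tau_{i-1},\tau_i]$, its entries are
\[
A=\sum_i\lambda_i\otimes\delta_{\iota(x_i)},\quad
B=\sum_iv_i\,\lambda_i\otimes\delta_{\iota(x_i)},\quad
\mathfrak m=(\tau_i,\iota(x_i),q_i)_{i\le p},\quad \xi_f=\iota(x_p).
\]
Thus it stays at $x_i$ with variance $v_i$ until time $\tau_i$, and then makes an increment $q_i$. Its cost is
\begin{equation}\label{eq:stepcost}
I(\zeta)=\frac12\Bigl(V(E)-1-\sum_i(\tau_i-\tau_{i-1})\log v_i\Bigr).
\end{equation}

\begin{lemma}[Approximation by step controls]\label{lem:step}
For each control $\zeta$ of finite cost, there are step controls $\zeta^m\to\zeta$ with $I(\zeta^m)\le I(\zeta)$.
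\end{lemma}

\begin{proof}
Partition $[0,1]$ into $m$ intervals $T$ of length $1/m$. Partition $K$ into finitely many nonempty Borel sets $D$ of diameter at most $1/m$, and pick $z_D\in D$. Going through the intervals $T$ from left to right, list the quadruples
\[
\bigl(z_D,A(T\times D),B(T\times D),0\bigr)\ \text{ for all }D,\qquad
(\xi,0,0,q)\ \text{ for all marks }(s,\xi,q)\text{ with }s\in T .
\]
End the list with $(\xi_f,0,0,0)$, and call its members $(z_i,a_i,c_i,q_i)$, $1\le i\le p$. Put
\[
a_i'=\Bigl(1-\frac1m\Bigr)a_i+\frac1{mp},\qquad
c_i'=\Bigl(1-\frac1m\Bigr)c_i+\frac1{mp}.
\]
These numbers are positive, and $\sum_ia_i'=1$. Define $\zeta^m$ by $\tau_i=a'_1+\dots+a'_i$, $v_i=c_i'/a_i'$, the sizes $q_i$, and any states $x_i$ with $\iota(x_i)$ within $1/m$ of $z_i$.

Suppose that the $i$th quadruple was listed for $T$. Since $A$ has Lebesgue time marginal, the sums $\sum_{l<i}a_l$ and $\sum_{l\le i}a_l$ lie in $\overline T$. They differ from $\tau_{i-1}$ and $\tau_i$ by at most $1/m$. So each point of $[\tau_{i-1},\tau_i]\times\{\iota(x_i)\}$ is within $2/m$, in both coordinates, of each point of the cell $T\times D$, or of the position $(s,\xi)$ of the mark, that produced the quadruple. Also $\sum_i(|a_i'-a_i|+|c_i'-c_i|)\le(3+B(E))/m$. By uniform continuity of test functions, $A^m\Rightarrow A$ and $B^m\Rightarrow B$. The nonzero marks keep their sizes, and their positions and the terminal label converge. Hence $\zeta^m\to\zeta$.

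The function $(a,c)\mapsto a\log(a/c)$, taken to be zero at $a=0$, is convex and vanishes at $(1/p,1/p)$. Therefore
\[
2\Isv(A^m,B^m)=\sum_ic_i'-1+\sum_ia_i'\log\frac{a_i'}{c_i'}
\le\Bigl(1-\frac1m\Bigr)\Bigl(B(E)-1+\sum_ia_i\log\frac{a_i}{c_i}\Bigr).
\]
Jensen's inequality on each cell $T\times D$ bounds the last sum by $H(A\mid B)$. By Lemma~\ref{lem:entropy}, $\Isv(A^m,B^m)\le\Isv(A,B)$. The cost of the marks is unchanged.
\end{proof}

\begin{lemma}[Steering the scheme]\label{lem:steer}
If $\zeta$ is a step control and $O$ is an open set containing $G(\zeta)$, then
\[
\liminf_{n\to\infty}\frac1n\log\mathbb P\{G(\zeta_n)\in O\}\ge-I(\zeta).
\]
\end{lemma}

\begin{proof}
Here constants may also depend on $\zeta$ and $x_0$. Let $k_i=\lfloor n\tau_i\rfloor$, with $n$ so large that these integers are distinct. In a formula for step $k$, or under a sum over $0\le k<n$, the index $i$ is the one with $k_{i-1}\le k<k_i$. Equivalently, $t_{k+1}\in(\tau_{i-1},\tau_i]$.

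Let $N_0,N_1,\dots$ be independent standard normal variables. Run the recursion \eqref{eq:euler} from $\widetilde X_0=x_0$ with the increments
\[
\widetilde\Delta_k=w_k+q_i\one_{\{k=k_i-1\}},\qquad
w_k=\frac{\sqrt{v_i}\,N_k+u_k}{\sqrt n},\qquad
u_k=\frac{x_i-\widetilde X_k-n^{-1/2}b(\widetilde X_k)}{\sigma(\widetilde X_k)}.
\]
The feedback $u_k$ is chosen so that
\begin{equation}\label{eq:feedback}
\widetilde X_{k+1}-x_i=(1-n^{-1/2})(\widetilde X_k-x_i)
+\sigma(\widetilde X_k)\bigl(\sqrt{v_i/n}\,N_k+q_i\one_{\{k=k_i-1\}}\bigr).
\end{equation}
Let $\widetilde\zeta_n$ be the control \eqref{eq:empirical} built from these increments. Denote its first entry by $\widetilde A_n$ and its variance measure by $\widetilde V_n$.

\medskip\noindent\textit{Step 1. The states follow their targets.}
Fix $i$, and let $M_k=\mathbb E(\widetilde X_k-x_i)^2$ for $k_{i-1}\le k\le k_i$. Equation \eqref{eq:feedback} always gives $M_{k+1}\le2M_k+C$. When the term containing $q_i$ vanishes, it gives $M_{k+1}\le(1-n^{-1/2})M_k+C/n$, because $N_k$ is centred and independent of $\widetilde X_k$. Hence
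\[
M_k\le(1-n^{-1/2})^{k-k_{i-1}}M_{k_{i-1}}+Cn^{-1/2},\qquad k_{i-1}\le k<k_i .
\]
For $i=p$ this also holds at $k=n$, since $q_p=0$. By induction on $i$, the initial values $M_{k_{i-1}}$ are bounded uniformly in $n$. Each $k_i-k_{i-1}$ is of order $n$, so the variable
\[
\varepsilon_n=\frac1n\sum_k(\widetilde X_k-x_i)^2+\sum_{i=1}^p(\widetilde X_{k_i-1}-x_i)^2+(\widetilde X_n-x_p)^2
\]
satisfies $\mathbb E\varepsilon_n\le Cn^{-1/2}$. Every subsequence therefore has a further subsequence along which, almost surely,
\begin{equation}\label{eq:typical}
\varepsilon_n\to0,\qquad \frac1n\sum_kN_k^4\to3,\qquad
\frac1n\sum_kN_k^2\,\delta_{t_{k+1}}\Rightarrow\mathrm dt .
\end{equation}
The last two limits follow from the strong law of large numbers, applied in the third case to the distribution functions.

\medskip\noindent\textit{Step 2. The limits \eqref{eq:typical} imply $\widetilde\zeta_n\to\zeta$.}
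We have $\frac1n\sum_ku_k^2\le C(\varepsilon_n+1/n)\to0$. So the vector $(w_k)$ differs from $(\sqrt{v_i/n}\,N_k)$ by $o(1)$ in $\ell^2$, and hence in $\ell^3$. The second vector is bounded in $\ell^2$ and is $O(n^{-1/6})$ in $\ell^3$. Thus $\sum_k|w_k|^3\to0$. Listing the $p$ marks with $k=k_i-1$ first and using $\varepsilon_n\to0$, we obtain \eqref{eq:marks} and the convergence of the terminal label.

For $\varphi\in C(E)$, put $\varphi_k=\varphi(t_{k+1},\iota(\widetilde X_k))$ and $\varphi_k^*=\varphi(t_{k+1},\iota(x_i))$. For each $\eta>0$, at most $n\varepsilon_n/\eta^2$ indices satisfy $|\widetilde X_k-x_i|>\eta$. Since $\iota$ is continuous and $\varphi$ is bounded and uniformly continuous, $\frac1n\sum_k(\varphi_k-\varphi_k^*)^2\to0$. This gives $\int\varphi\dd\widetilde A_n\to\int\varphi\dd A$. By the Cauchy--Schwarz inequality and \eqref{eq:typical}, it also gives
\[
\sum_k\varphi_kw_k^2=\frac1n\sum_k\varphi_kv_iN_k^2+o(1)
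=\frac1n\sum_k\varphi^*_kv_iN_k^2+o(1)\longrightarrow\int\varphi\dd B .
\]
Finally, $\widetilde\Delta_k^2-w_k^2$ tends to $q_i^2$ at $k=k_i-1$ and is zero at all other indices. Hence $\widetilde V_n\Rightarrow V$.

\medskip\noindent\textit{Step 3. Change of measure.}
Let $\pi_n$ and $\widetilde\pi_n$ be the densities on $\R^n$ of $(\Delta_k)$ and $(\widetilde\Delta_k)$. Given the earlier increments, $\widetilde\Delta_k$ is normal with variance $v_i/n$, and its standardized value is $N_k$. So $\widetilde\pi_n>0$, and
\[
\Lambda_n:=\frac1n\log\frac{\widetilde\pi_n}{\pi_n}(\widetilde\Delta_0,\dots,\widetilde\Delta_{n-1})
=\frac12\Bigl(\widetilde V_n(E)-\frac1n\sum_kN_k^2-\frac1n\sum_k\log v_i\Bigr).
\]
By Steps~1 and~2, Proposition~\ref{prop:compact}(a) and \eqref{eq:stepcost}, we have $G(\widetilde\zeta_n)\to G(\zeta)$ and $\Lambda_n\to I(\zeta)$ in probability. For every $\eta>0$, it follows that
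\[
\mathbb P\{G(\zeta_n)\in O\}
=\mathbb E\bigl[\one_{\{G(\widetilde\zeta_n)\in O\}}e^{-n\Lambda_n}\bigr]
\ge(1-o(1))\,e^{-n(I(\zeta)+\eta)}.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:bounds}}{Proof of Theorem 3.3}}

\begin{proof}
\textit{Step 1. The lower bound.}
Let $O$ be open, and let $\zeta$ be a control of finite cost with $G(\zeta)\in O$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:compact}(a), some step control has its endpoint in $O$ and costs at most $I(\zeta)$. Lemma~\ref{lem:steer} gives $\liminf_n\frac1n\log\mathbb P\{G(\zeta_n)\in O\}\ge-I(\zeta)$. Optimizing over $\zeta$ proves the lower bound.

\medskip\noindent\textit{Step 2. The upper bound.}
Let $V_n$ be the variance measure of $\zeta_n$. For $\varphi\in C(E)$, put $\varphi_k=\varphi(t_{k+1},\xi_k^n)$ and
\[
L^n_\varphi=\frac12\sum_{k<n}\Bigl[(1-e^{\varphi_k})\Delta_k^2+\frac{\varphi_k}n\Bigr].
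\]
By uniform continuity of $\varphi$, the difference $L^n_\varphi-L_\varphi(A_n,V_n)$ tends to zero uniformly over all outcomes. It vanishes when $\varphi$ is constant. The variable $\varphi_k$ depends only on $\Delta_0,\dots,\Delta_{k-1}$, and
\[
\mathbb E\exp\bigl(\tfrac12(1-e^a)n\Delta_k^2+\tfrac a2\bigr)=1,\qquad a\in\R .
\]
Successive conditioning gives $\mathbb Ee^{nL_\varphi^n}=1$. Hence $\mathbb P\{L^n_\varphi>c\}\le e^{-nc}$ for every $c\in\R$.

Let $\Gamma$ be closed and $c<\inf_\Gamma J$. Choose a dense sequence $\varphi^{(1)},\varphi^{(2)},\dots$ in $C(E)$ with $\varphi^{(1)}=-1$. We claim that, for all large $n$,
\begin{equation}\label{eq:inclusion}
\{G(\zeta_n)\in\Gamma\}\subset\bigcup_{l\le n}\bigl\{L^n_{\varphi^{(l)}}>c\bigr\}.
\end{equation}
If not, then for infinitely many $n$ we can choose an outcome at which $G(\zeta_n)\in\Gamma$ and $L^n_{\varphi^{(l)}}\le c$ for all $l\le n$. Consider the resulting deterministic sequence of controls. Its masses $V_n(E)$ are bounded, by the case $l=1$ and \eqref{eq:mass}. By Proposition~\ref{prop:compact}, a subsequence converges to an extended control $\zeta$ with $G(\zeta)\in\Gamma$. In the limit, $L_{\varphi^{(l)}}(A,V)\le c$ for every $l$, and by density $L_\varphi(A,V)\le c$ for every $\varphi\in C(E)$. Now \eqref{eq:extended}, \eqref{eq:key} and Lemma~\ref{lem:entropy} give $J(G(\zeta))\le I(\zeta)\le c$, contrary to the choice of $c$.

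Thus \eqref{eq:inclusion} holds, and $\mathbb P\{G(\zeta_n)\in\Gamma\}\le ne^{-nc}$ for all large $n$. Letting $c\uparrow\inf_\Gamma J$ proves the upper bound.
\end{proof}

\end{document}
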